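\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{mquestion}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{\boldmath #1}\ }

\title{A Short Proof of the Poor $\ell_2$-Spread of\\ Sparse Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kernel of a dense random matrix with proportional dimensions contains no vector that is close in $\ell_2$ to a sparse one. Guruswami, Manohar and Mosheiff showed that sparse random matrices behave differently: their kernels contain such vectors, and these can be found in polynomial time. Most of their proof goes into a sharp bound on the smallest singular value.

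\smallskip
We prove their theorem in full without any singular value bound. The required vector is a column of the orthogonal projection onto the kernel. To see this one needs the trace of the projection, the Cauchy--Schwarz inequality on a tree, and a single edge switching. The proof gives explicit constants, and it works for all degrees and all choices of signs.

\smallskip
We also give a one-paragraph proof of their complementary theorem, that signed adjacency matrices of good expanders have the $\ell_p$ restricted isometry property for $p<2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A random subspace $X\subseteq\R^n$ of dimension $n/2$ is a \emph{Euclidean section} of $\ell_1^n$~\cite{FLM77,Kas77,GG84}. This means that its \emph{distortion}
\[
\Delta_2(X):=\sup_{x\in X\setminus\{0\}}\frac{\sqrt n\,\norm{x}_2}{\norm{x}_1}
\]
is bounded independently of $n$. Bounded distortion says that no nonzero vector of $X$ has almost all of its $\ell_2$ mass on $o(n)$ coordinates. It plays the role over the reals that linear minimum distance plays for codes.

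\subsection{Kernels of sparse matrices}

Low density parity check codes suggest looking for Euclidean sections among the kernels of sparse matrices, and the constructions of~\cite{GLW08,GLR10} have this form. Guruswami, Lee and Wigderson~\cite{GLW08} asked whether constant distortion is possible with very sparse rows. Guruswami, Manohar and Mosheiff~\cite{GMM22} showed that the natural random candidate fails: when the row weight is constant, the kernel of a random biregular matrix has distortion $n^{\Omega(1)}$.

Their proof builds a sparse vector that nearly lies in the kernel and then rounds it into the kernel. The rounding error is controlled by a sharp estimate of the smallest singular value~\cite[Theorem~2]{GMM22}. That estimate rests on a modified Ihara--Bass formula, the trace method, and two separate counts of closed walks, one for small degrees and one for large. As they explain, off-the-shelf estimates suffice only when the ratio of rows to columns is below a small constant. We know of no other proof of their theorem, which raises the following question.

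\begin{mquestion}\label{q:main}
Can the poor spread of sparse random matrices be proved, for every aspect ratio, without controlling their singular values?
\end{mquestion}

\subsection{Our results}

We answer Question~\ref{q:main} affirmatively. The terminology and the model are those of~\cite{GMM22}.

\begin{definition}[Compressible vectors]
Call a vector \emph{$k$-sparse} if at most $k$ of its entries are nonzero. A nonzero $x\in\R^n$ is \emph{$(k,\eps)$-$\ell_2$-compressible} if it lies within $\ell_2$ distance $\eps\norm{x}_2$ of a $k$-sparse vector.
\end{definition}

\parhead{The random matrix model.}
Fix integers with $2\le t<s\le n$ and $ms=nt$, and put $\alpha=m/n=t/s$. The set $\cG_{m,n,s,t}$ consists of the simple bipartite graphs with left side $V_L=[n]$, right side $V_R=[m]$, left degrees $t$ and right degrees $s$. A \emph{signed adjacency matrix} of a bipartite graph is a matrix $A\in\{0,1,-1\}^{m\times n}$ in which $A_{r,u}\neq0$ exactly when $u\in V_L$ is adjacent to $r\in V_R$. We write $\cM_{m,n,s,t}$ for the set of signed adjacency matrices of graphs in $\cG_{m,n,s,t}$. Every such graph has $2^{nt}$ signings, so the graph of a uniformly random matrix in $\cM_{m,n,s,t}$ is uniform in $\cG_{m,n,s,t}$.

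\subsubsection{Poor $\ell_2$-spread}

\begin{restatable}[Poor $\ell_2$-spread of $\ker(A)$]{mtheorem}{mainthm}\label{thm:main}
Let $\eps=n^{-\log(1/\alpha)/(32\log s)}$, and draw $G$ uniformly from $\cG_{m,n,s,t}$. With probability at least $1-n^{-1/4}$, the following holds for every signed adjacency matrix $A$ of $G$. Some column $x$ of the orthogonal projection onto $\ker(A)$ is $(m^{1/7},\eps)$-$\ell_2$-compressible. In particular,
\[
\Delta_2(\ker(A))\ \ge\ (1-n^{-1/3})\cdot n^{\log(1/\alpha)/(32\log s)} .
\]
Moreover, such an $x$ can be computed from $A$ in polynomial time.
\end{restatable}

The main theorem of~\cite{GMM22}, their Theorem~1, concerns a uniformly random $A\in\cM_{m,n,s,t}$ with $\alpha$ fixed, $t\ge3$ and $s\le n^{c'}$. With probability $1-o(1)$ it gives an efficiently computable kernel vector that is
\[
\Big(m^c,\ \frac{n^{-\Omega(\log(1/\alpha)/\log s)}}{1-\sqrt\alpha}\Big)\text{-}\ell_2\text{-compressible},
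\]
and the bound $\Delta_2(\ker(A))\ge(1-\sqrt\alpha)\,n^{\Omega(\log(1/\alpha)/\log s)}$. Here $c,c'<1$ are absolute constants. Theorem~\ref{thm:main} implies all of this. It also removes the factor $1/(1-\sqrt\alpha)$ and the restriction on $s$, and it lets $\alpha$ depend on $n$. Since the signs are arbitrary, it applies to random $0/1$ matrices too.

\subsubsection{$\ell_p$-RIP for $p<2$}

The other headline result of~\cite{GMM22} is that the picture is reversed for $p<2$, where expansion alone gives the restricted isometry property (RIP). This also has a short proof, independent of that of Theorem~\ref{thm:main}.

\begin{definition}[Vertex expanders]
A bipartite graph with $n$ left vertices, all of degree $t$, is a \emph{$(\gamma,\mu)$-vertex expander}, where $\gamma,\mu\in(0,1)$, if every set $S$ of at most $\gamma n$ left vertices has at least $(1-\mu)t|S|$ neighbors.
\end{definition}

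\begin{restatable}[$\ell_p$-RIP of expanders]{mtheorem}{ripthm}\label{thm:rip}
Let $B$ be a signed adjacency matrix of a $(\gamma,\mu)$-vertex expander with left degree $t$ and maximum right degree $s_{\max}$. Suppose that $1\le p<2$, $0<\eps\le1$ and $\eps^2\ge9\mu s_{\max}^{p-1}$. Then every $\gamma n$-sparse $x\in\R^n$ satisfies
\[
t^{1/p}(1-\eps)\norm{x}_p\ \le\ \norm{Bx}_p\ \le\ t^{1/p}(1+\eps)\norm{x}_p .
\]
\end{restatable}

This contains~\cite[Theorem~4]{GMM22}, which reaches the same conclusion under the stronger hypothesis that $S$ has $(1-\mu)t|S|$ \emph{unique} neighbors. We do not reprove the singular value bound of~\cite{GMM22}, which is no longer needed here, or their converse results.

\section{Proof overview}\label{sec:overview}

\subsection{Theorem~\ref{thm:main}: a column of the projection is compressible}

Let $\Pi$ be the orthogonal projection onto $\ker(A)$. We take $x=\Pi e_v$, which lies in the kernel from the start, and show that nearly all of its mass is close to $v$.

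\parhead{Step 1: the mass at $v$.}
The share of $\norm{x}_2^2$ on the coordinate $v$ is exactly $\Pi_{v,v}$. Since $\tr\Pi\ge n-m$, this share is at least $1-\alpha$ on average over $v$.

\parhead{Step 2: the mass near $v$.}
Suppose that the graph is a tree near $v$. Each equation of $Ax=0$ forces $s-1$ children to cancel the value of their parent, so together they carry at least $1/(s-1)$ times the parent's squared value. Adding up the levels of a deep tree, the mass near $v$ is at least $x_v^2$ times almost
\[
1+\frac{t}{s-1}\sum_{j\ge0}\Big(\frac{t-1}{s-1}\Big)^j=\frac{1}{1-\alpha}.
\]

The factors $1-\alpha$ and $1/(1-\alpha)$ cancel, which leaves almost no mass for the rest of the graph. One vertex must serve in both steps, and for this it suffices that few vertices are near a short cycle.

\parhead{Comparison with earlier work.}
The tree comes from~\cite{GMM22}, where it is related to a construction of Alon~\cite[Theorem~8]{GLW08}. Their ``tree vector'' is the case of equality in Step~2. They analyze that one vector, whereas we use an inequality valid for the whole kernel. The averaging in Step~1 appears in their later paper~\cite{GMM23}. There it keeps the vector $e^{-\tau A^\top A}e_v$ from being short, in a proof that sparse matrices are not $\ell_2$-RIP; that argument produces an approximate kernel vector.

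Both steps have classical counterparts for electrical networks, namely Foster's identity~\cite{Fos49} and the Nash-Williams inequality~\cite{NW59}. Nachmias and Peres~\cite{NP22} played Foster's identity against a local resistance bound to study uniform spanning trees. Nachmias and Peled~\cite{NP25} study the determinantal process of the projection onto the row space of a signed biregular matrix. Comparing the mass of an eigenvector on successive levels of a tree goes back at least to Kahale~\cite{Kah95}, and switchings are the standard tool for short cycles~\cite{MWW04}. Our contribution is the observation that the two steps match exactly and that together they prove Theorem~\ref{thm:main}.

\subsection{Theorem~\ref{thm:rip}: splitting the matrix}

For $p=1$, Berinde, Gilbert, Indyk, Karloff and Strauss~\cite{BGIKS08} assign each row to the largest coordinate of $x$ that it meets, and bound the remaining entries using expansion. Allen-Zhu, Gelashvili and Razenshteyn~\cite{AGR15} adapted this to $1<p<2$, for matrices with about $k^p$ rows and $k$-sparse vectors. The proof in~\cite{GMM22} instead extracts a matching and optimizes a potential function at each row. We return to the splitting of~\cite{BGIKS08}. Once it is written as a sum of two matrices, the triangle inequality in $\ell_p$ finishes the proof.

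\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:graphs} contains the only probabilistic estimate. Theorem~\ref{thm:main} is proved in Section~\ref{sec:negative} and Theorem~\ref{thm:rip} in Section~\ref{sec:positive}. None of the results cited above is used in the proofs.

\section{Preliminaries}\label{sec:prelims}

For $x\in\R^n$ and $S\subseteq[n]$, the vector $x_S$ agrees with $x$ on $S$ and vanishes elsewhere. We set $\rho=(t-1)/(s-1)$. Since $t$ and $s-t$ are positive integers,
\begin{equation}\label{eq:params}
\alpha\ge\frac1s,\qquad 1-\alpha\ge\frac1s,\qquad \alpha-\rho=\frac{s-t}{s(s-1)}\ge\frac1{s^2}.
\end{equation}

For $G\in\cG_{m,n,s,t}$ and $v\in V_L$, let $\ball(v,R)$ be the subgraph induced by the vertices within distance $R$ of $v$. Every vertex, including $v$, has at most $s-1$ neighbors that are farther from $v$ than it is. By induction on $R$,
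\begin{equation}\label{eq:ball}
\ball(v,R)\text{ has at most }s^R\text{ vertices.}
\end{equation}

\begin{definition}[Good vertices]
A vertex $v\in V_L$ is \emph{$\ell$-good} if $\ball(v,2\ell)$ is a tree, and \emph{$\ell$-bad} otherwise.
\end{definition}

\section{Short cycles in random biregular graphs}\label{sec:graphs}

\begin{proposition}[Bad vertices are rare]\label{prop:bad}
Fix $v\in V_L$ and $\ell\ge1$, and draw $G$ uniformly from $\cG_{m,n,s,t}$. The probability $q$ that $v$ is $\ell$-bad is at most $s^{4\ell+4}/n$.
\end{proposition}

\begin{proof}
Call an edge \emph{near} if it has an endpoint within distance $2\ell+1$ of $v$, and \emph{far} otherwise. By~\eqref{eq:ball}, every graph in $\cG_{m,n,s,t}$ has at most $D:=s^{2\ell+2}$ near edges.

For each graph $G$ in which $v$ is $\ell$-bad, fix a breadth-first spanning tree $T$ of $\ball(v,2\ell)$ rooted at $v$, and an edge $\{u,r\}$ of this ball that is not in $T$. Let $\{u',r'\}$ be any far edge, named so that $u,u'\in V_L$. There are at least $nt-D$ choices for it. Form $G'$ by the switching
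\[
\{u,r\},\ \{u',r'\}\quad\longrightarrow\quad\{u,r'\},\ \{u',r\}.
\]
The vertices $u',r'$ are at distance at least $2\ell+2$ from $v$, so neither new edge was present in $G$. Degrees are unchanged, and thus $G'\in\cG_{m,n,s,t}$. The tree $T$ survives in $G'$, so both new edges are near in $G'$.

The graph $G'$ and the ordered pair of new edges determine $G$ and $\{u',r'\}$. Counting switchings in both directions and dividing by $|\cG_{m,n,s,t}|$ gives $q\,(nt-D)\le D(D-1)$. Since $q\le1$, it follows that $q\,nt\le D^2$.
\end{proof}

\section{Compressible vectors in the kernel}\label{sec:negative}

This section proves the main theorem, which we repeat here.

\mainthm*

We need two deterministic lemmas, one for each step of the overview. In both, $A$ is an arbitrary matrix in $\cM_{m,n,s,t}$ and $\Pi$ is the orthogonal projection onto $\ker(A)$.

\begin{lemma}[Mass at the root]\label{lem:root}
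Let $0\le\delta<1-\alpha$, and let $Z\subseteq V_L$ have size at most $\delta n$. There is a vertex $v\in V_L\setminus Z$ such that $x=\Pi e_v$ is nonzero and $x_v^2\ge(1-\alpha-\delta)\norm{x}_2^2$.
\end{lemma}

\begin{lemma}[Mass on the tree]\label{lem:tree}
Let $\ell\ge1$, let $v$ be $\ell$-good in the graph of $A$, and let $S$ be the set of left vertices of $\ball(v,2\ell)$. Every $x\in\ker(A)$ satisfies
\[
\norm{x_S}_2^2\ \ge\ \frac{1-\alpha\rho^\ell}{1-\alpha}\cdot x_v^2 .
\]
\end{lemma}

We first deduce the theorem, and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\lfloor\log n/(16\log s)\rfloor$, so that $s^{16\ell}\le n$ and $\alpha^{\ell+1}\le\eps^2$. If $\ell=0$, Lemma~\ref{lem:root} with $Z=\emptyset$ and $\delta=0$ gives a column of $\Pi$ that is $(1,\sqrt\alpha)$-$\ell_2$-compressible. This suffices, as $\sqrt\alpha\le\eps$.

Suppose that $\ell\ge1$. Let $Z$ be the set of $\ell$-bad vertices and let $\delta=s^{-\ell-3}<1-\alpha$. By Proposition~\ref{prop:bad} and Markov's inequality,
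\[
\Pr\big[|Z|>\delta n\big]\le\frac{s^{5\ell+7}}{n}\le\frac{s^{12\ell}}{n}\le n^{-1/4}.
\]
Assume that $|Z|\le\delta n$, an event that does not involve the signs. Take $v$ and $x$ from Lemma~\ref{lem:root}, and $S$ from Lemma~\ref{lem:tree}. Multiplying the two bounds and then using~\eqref{eq:params},
\[
\frac{\norm{x-x_S}_2^2}{\norm{x}_2^2}
\le 1-\Big(1-\frac{\delta}{1-\alpha}\Big)\big(1-\alpha\rho^\ell\big)
\le\alpha\rho^\ell+\frac{\delta}{1-\alpha}
\le\alpha^\ell\Big(\rho+\frac1{s^2}\Big)
\le\alpha^{\ell+1}\le\eps^2 .
\]
Also $|S|\le s^{2\ell}\le m^{1/7}$, by~\eqref{eq:ball} and because $m\ge n/s\ge s^{14\ell}$. Hence $x$ is $(m^{1/7},\eps)$-$\ell_2$-compressible.

For the distortion, apply Cauchy--Schwarz separately to the $\lfloor m^{1/7}\rfloor$ largest entries of $x$ and to the rest. This gives $\norm{x}_1\le\sqrt n\,(n^{-3/7}+\eps)\norm{x}_2$. Since $\alpha\ge1/s$ we have $\eps\ge n^{-1/32}$, and so $n^{-3/7}\le n^{-1/3}\eps$. Therefore $\Delta_2(\ker(A))\ge(1-n^{-1/3})/\eps$.

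For the algorithm, let $C$ consist of a maximal linearly independent set of rows of $A$. Compute $\Pi=I-C^\top(CC^\top)^{-1}C$ exactly by Gaussian elimination over the rationals, which takes polynomial time. Output a nonzero column whose $\lfloor m^{1/7}\rfloor$ largest entries in absolute value carry the greatest share of its squared norm.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:root}: choosing the root}

The diagonal entries of $\Pi$ lie in $[0,1]$ and sum to $\dim\ker(A)\ge(1-\alpha)n$. Those outside $Z$ therefore sum to at least $(1-\alpha-\delta)n$, and some $v\notin Z$ has $\Pi_{v,v}\ge1-\alpha-\delta>0$. Let $x=\Pi e_v$. Since $\Pi^\top\Pi=\Pi$, both $x_v$ and $\norm{x}_2^2$ equal $\Pi_{v,v}$. Hence $x\neq0$ and $x_v^2=\Pi_{v,v}\norm{x}_2^2$. \qed

\subsection{Proof of Lemma~\ref{lem:tree}: summing over the levels}

Root the tree $\ball(v,2\ell)$ at $v$. For $0\le j\le\ell$, let $w_j$ be the sum of $x_u^2$ over the vertices $u$ at depth $2j$. A right vertex $r$ of the tree has depth less than $2\ell$, so its neighbors in the graph are its parent $u$ and its children $u_1,\dots,u_{s-1}$. The equation $(Ax)_r=0$ and Cauchy--Schwarz give
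\[
x_u^2\le\Big(\sum_{i=1}^{s-1}|x_{u_i}|\Big)^2\le(s-1)\sum_{i=1}^{s-1}x_{u_i}^2 .
\]
Sum this over all $r$ at depth $2j+1$, whose sets of children are disjoint. The root has $t$ children, and every other left vertex of depth less than $2\ell$ has $t-1$. We obtain $w_1\ge\frac{t}{s-1}w_0$, and $w_{j+1}\ge\rho\,w_j$ for $1\le j<\ell$. As $w_0=x_v^2$ and $(s-1)(1-\rho)=s-t$,
\[
\norm{x_S}_2^2=\sum_{j=0}^{\ell}w_j
\ \ge\ \Big(1+\frac{t}{s-1}\cdot\frac{1-\rho^\ell}{1-\rho}\Big)x_v^2
=\frac{s-t\rho^\ell}{s-t}\,x_v^2
=\frac{1-\alpha\rho^\ell}{1-\alpha}\,x_v^2 .
\]
This proves the lemma. \qed

\section{$\ell_p$-RIP from expansion for $p\in[1,2)$}\label{sec:positive}

It remains to prove the second theorem.

\ripthm*

\begin{proof}
Reorder the coordinates so that $|x_1|\ge\dots\ge|x_k|>0$ are the nonzero ones, where $k\le\gamma n$, and discard the other columns of $B$. Write $B=M+R$, where $M$ keeps only the first nonzero entry of each row. Let $d_j$ be the number of nonzero entries in column $j$ of $R$. The first $i$ columns of $M$ contain one nonzero entry for each neighbor of $\{1,\dots,i\}$. Expansion therefore gives $d_1+\dots+d_i\le\mu ti$ for all $i\le k$. Summing by parts, with $x_{k+1}=0$,
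\[
\sum_{j=1}^k d_j|x_j|^p=\sum_{i=1}^k(d_1+\dots+d_i)\big(|x_i|^p-|x_{i+1}|^p\big)
\le\mu t\sum_{i=1}^k i\big(|x_i|^p-|x_{i+1}|^p\big)=\mu t\norm{x}_p^p .
\]
Each row of $M$ has at most one nonzero entry, so $\norm{Mx}_p^p=\sum_j(t-d_j)|x_j|^p$. This lies between $(1-\mu)t\norm{x}_p^p$ and $t\norm{x}_p^p$. H\"older's inequality in each row of $R$ gives
\[
\norm{Rx}_p^p\le s_{\max}^{p-1}\sum_{j=1}^k d_j|x_j|^p\le\mu s_{\max}^{p-1}\,t\norm{x}_p^p\le(\eps/3)^2\,t\norm{x}_p^p\le(\eps/3)^p\,t\norm{x}_p^p .
\]
By the triangle inequality and $(1-\mu)^{1/p}\ge1-\mu$,
\[
\big(1-\mu-\eps/3\big)\,t^{1/p}\norm{x}_p\ \le\ \norm{Bx}_p\ \le\ \big(1+\eps/3\big)\,t^{1/p}\norm{x}_p .
\]
The hypothesis implies $\mu\le\eps/9$, and the theorem follows.
\end{proof}

\begin{thebibliography}{BGIKS08}
\small

\bibitem[AGR15]{AGR15}
Z.~Allen-Zhu, R.~Gelashvili and I.~Razenshteyn.
Restricted isometry property for general $p$-norms.
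In \emph{SoCG}, 2015. arXiv:1407.2178.

\bibitem[BGIKS08]{BGIKS08}
R.~Berinde, A.~C. Gilbert, P.~Indyk, H.~Karloff and M.~J. Strauss.
Combining geometry and combinatorics: a unified approach to sparse signal recovery.
In \emph{Allerton}, 2008. arXiv:0804.4666.

\bibitem[FLM77]{FLM77}
T.~Figiel, J.~Lindenstrauss and V.~D. Milman.
The dimension of almost spherical sections of convex bodies.
\emph{Acta Math.}, 139, 1977.

\bibitem[Fos49]{Fos49}
R.~M. Foster.
The average impedance of an electrical network.
In \emph{Contributions to Applied Mechanics (Reissner Anniversary Volume)}, 333--340, 1949.

\bibitem[GG84]{GG84}
A.~Garnaev and E.~Gluskin.
The widths of a Euclidean ball.
\emph{Dokl. Akad. Nauk SSSR}, 277, 1984.

\bibitem[GLR10]{GLR10}
V.~Guruswami, J.~R. Lee and A.~Razborov.
Almost Euclidean subspaces of $\ell_1^N$ via expander codes.
\emph{Combinatorica}, 30, 2010.

\bibitem[GLW08]{GLW08}
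V.~Guruswami, J.~R. Lee and A.~Wigderson.
Euclidean sections of $\ell_1^N$ with sublinear randomness and error-correction over the reals.
In \emph{RANDOM}, 2008.

\bibitem[GMM22]{GMM22}
V.~Guruswami, P.~Manohar and J.~Mosheiff.
$\ell_p$-spread and restricted isometry properties of sparse random matrices.
arXiv:2108.13578; conference version in \emph{CCC}, 2022. Theorem numbers refer to the arXiv version.

\bibitem[GMM23]{GMM23}
V.~Guruswami, P.~Manohar and J.~Mosheiff.
Sparsity and $\ell_p$-restricted isometry.
arXiv:2205.06738v2, 2023.

\bibitem[Kah95]{Kah95}
N.~Kahale.
Eigenvalues and expansion of regular graphs.
\emph{J. ACM}, 42, 1995.

\bibitem[Kas77]{Kas77}
B.~S. Kashin.
Diameters of some finite-dimensional sets and classes of smooth functions.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 41, 1977.

\bibitem[MWW04]{MWW04}
B.~D. McKay, N.~C. Wormald and B.~Wysocka.
Short cycles in random regular graphs.
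\emph{Electron. J. Combin.}, 11, 2004.

\bibitem[NP22]{NP22}
A.~Nachmias and Y.~Peres.
The local limit of uniform spanning trees.
\emph{Probab. Theory Related Fields}, 182, 2022.

\bibitem[NP25]{NP25}
A.~Nachmias and Y.~Peled.
Local limits of determinantal processes.
arXiv:2510.19563, 2025.

\bibitem[NW59]{NW59}
C.~St.~J.~A. Nash-Williams.
Random walk and electric currents in networks.
\emph{Proc. Cambridge Philos. Soc.}, 55, 1959.

\end{thebibliography}

\end{document}
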